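# Canonical Liftings of Hilbert Schemes and Kummer Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the canonical lifting modulo $p^2$ of the Hilbert scheme of $n$ points on a Frobenius split surface, for all $p$ and $n$. For odd $p$ it is the Hilbert scheme of the canonical lifting of the surface. For $p=2$ and $n\ge 2$ it is not the Hilbert scheme of $n$ points on any smooth surface. We describe it explicitly; for the affine plane it is a space of almost anticommuting matrices. Kummer varieties behave similarly.

## 1. Introduction

A Frobenius splitting of a variety in characteristic $p$ determines a lifting modulo $p^2$, called the canonical lifting (Zdanowicz [Z], Achinger and Zdanowicz [AZ]). For ordinary Calabi-Yau varieties, under a torsion hypothesis, Brantner and Taelman [BT] construct a lifting over the Witt vectors, and Moore [M] shows that it extends this one. Kumar and Thomsen [KT] proved that the Hilbert schemes of a split surface are split when $p>2$; see also [BK, Chapter 7]. So one may ask whether canonical lifting commutes with the Hilbert scheme and Kummer constructions, which produce the standard hyperkähler varieties.

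We answer this modulo $p^2$. For odd $p$ the answer is yes, including the wild range $p\le n$. For $p=2$ it is no for Hilbert schemes and generalized Kummer varieties, and the discrepancy is an explicit rational vector field (Theorem 4.2, Proposition 5.1). For Kummer surfaces in characteristic $2$ the resolution map lifts modulo $4$, but not to the canonical liftings over the Witt vectors (Proposition 5.2).

The method is to follow a subvariety that is forced to lift. Every effective Cartier divisor lifts to a canonical lifting. In characteristic $2$ the discriminant on the Hilbert scheme is a square, as in Stickelberger's congruence, and we show that its square root does not lift to the Hilbert scheme of any lifted surface.

The scope is limited. We know of no printed statement of the compatibility question, nor of an earlier answer in characteristic $2$. Our results do not decide the conjecture that normal projective split varieties lift to the Witt vectors [BBKW].

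## 2. Generalities on Canonical Liftings

Let $k$ be algebraically closed of characteristic $p$, and put $W=W(k)$ and $W_2=W/p^2$. Liftings are flat, and are over $W_2$ unless we say otherwise. If $g$ is a function on $X$, then $pg$ is a well-defined function on any lifting of $X$.

A *splitting* of $X$ is an additive map $\sigma:\mathcal O_X\to\mathcal O_X$ with $\sigma(f^pg)=f\sigma(g)$ and $\sigma(1)=1$. The *canonical lifting* $X(\sigma)$ has structure sheaf
$$W_2\mathcal O_X/V(\ker\sigma).$$
It is flat over $W_2$ and reduces to $X$ ([Z], [AZ, §5.1]). Write $[f]$ for the class of the Witt vector $(f,0)$. Then $[fg]=[f][g]$ and $V(g)=p\,\sigma(g)$. For odd $p$ we have $[-1]=-1$. For $p=2$ the addition law of Witt vectors gives
$$[f]+[g]=[f+g]+2\,\sigma(fg).\tag{1}$$

The next lemma is standard; for part 3 see [AZ, Lemma 5.2.2].

**Lemma 2.1.**
1. *A morphism whose pull-back on functions commutes with the splittings lifts functorially to the canonical liftings.*
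2. *For the product splitting, $(X\times X')(\sigma\otimes\sigma')=X(\sigma)\times X'(\sigma')$.*
3. *Every effective Cartier divisor on $X$ lifts to $X(\sigma)$.*

*Proof.* Part 1 is functoriality of Witt vectors. In part 2 the projections give a morphism of liftings reducing to the identity, hence an isomorphism by flatness. For part 3, replace local equations $f$ by $[f]$. These differ by units on overlaps, and they define a flat divisor because $f$ is not a zero divisor. ∎

Let $X$ be smooth and connected. Suppose that two liftings $X_1,X_2$ are identified over a dense open set. Their local rings are then subrings of the common stalk $\mathcal K$ at the generic point.

**Lemma 2.2.**
1. *If $\mathcal O_{X_1,\xi}$ and $\mathcal O_{X_2,\xi}$ contain common lifts $\tilde z_1,\dots,\tilde z_d$ of étale coordinates at $\xi$, they are equal.*
2. *If the local rings agree at all points of codimension one, the identification extends to $X_1\cong X_2$.*
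3. *Let $X_1'\to X_1$ be étale with $X_1'$ connected, let $\xi'$ lie over $\xi$, and let $\mathcal K'$ be the generic stalk of $X_1'$. Then $\mathcal O_{X_1,\xi}=\mathcal K\cap\mathcal O_{X_1',\xi'}$ in $\mathcal K'$.*

*Proof.* 1. Both rings are formally étale over $W_2[\tilde z]$. So there is a $W_2[\tilde z]$-isomorphism between them reducing to the identity. By uniqueness of infinitesimal liftings it commutes with the inclusions into $\mathcal K$.

2 and 3. On a normal variety, regularity of a rational function can be tested in codimension one, or after an étale base change. If $f\in\mathcal K$ passes such a test, its reduction is regular. Subtract a regular lift of the reduction. What remains is $pg$, where $g$ passes the same test. Hence $f$ is regular. ∎

A rational vector field $\eta$ on $X$ defines an automorphism $1+p\eta$ of $\mathcal K$, namely $f\mapsto f+p\,\eta(\bar f)$. If $\eta$ is regular at $\xi$, this automorphism preserves $\mathcal O_{X_1,\xi}$.

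## 3. Splitting Hilbert Schemes

Surfaces are smooth, connected and quasi-projective, and $n\ge2$. We use the following results of Fogarty [F1], [F2]. The Hilbert scheme of $n$ points of a surface over $k$ or $W_2$ is smooth of relative dimension $2n$. Over $k$, the scheme $H=S^{[n]}$ is connected, and the non-reduced subschemes form a prime divisor $D$. Its generic point $\xi$ corresponds to one double point and $n-2$ simple points. We put $H^\circ=H\setminus D$.

Let $H'\subset S^{[2]}\times S^{n-2}$ be the open set where the supports are pairwise disjoint. Taking unions gives an étale map
$$u:H'\to H$$
whose image contains $\xi$.

Now let $n=2$, and choose étale coordinates $x,y$ on an affine open $S_0\subset S$. Let $U\subset S_0^{[2]}$ be the open set of subschemes that $x$ embeds in $\mathbb A^1$. On the universal subscheme over $U$ there are unique relations
$$x^2-ex+m=0,\qquad y=a+bx.$$
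The functions $e,m,a,b$ are étale coordinates on $U$, because $S_0\to\mathbb A^2$ is étale. The same construction works over $W_2$.

For a pair of points $P_1,P_2$ write $f_i=f(P_i)$. Then
$$e=x_1+x_2,\quad m=x_1x_2,\quad a=\frac{x_1y_2-x_2y_1}{x_1-x_2},\quad b=\frac{y_1-y_2}{x_1-x_2}.\tag{2}$$
Symmetric regular functions on $S_0\times S_0$ are regular on $U$, by the Hilbert-Chow morphism. So are the quotients
$$\frac{f_1g_2-f_2g_1}{x_1-x_2},\qquad f,g\in\mathcal O(S_0),\tag{3}$$
as one sees by expanding $f$ and $g$ in the basis $1,x$.

**Proposition 3.1** ([KT], [BK]). *A splitting $\sigma$ of $S$ induces a splitting of $H$.*

*Proof.* The splitting $\sigma^{\otimes n}$ of $S^n$ is symmetric, so it descends to $H^\circ$. By Cartier duality it is a section of $\omega^{1-p}$, and it suffices to see that this section is regular at $\xi$. Using $u$, we may take $n=2$.

If $\sigma$ corresponds to $\theta\,(dx\,dy)^{1-p}$, our section is $\theta_1\theta_2\,(dx_1dy_1dx_2dy_2)^{1-p}$. The function $\theta_1\theta_2$ is regular on $U$, and (2) gives $de\,dm\,da\,db=\pm dx_1dy_1dx_2dy_2$. ∎

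We denote all induced splittings by $\sigma$. There are now two liftings of $H$:
$$H(\sigma)\qquad\text{and}\qquad \widetilde H=S(\sigma)^{[n]}.$$
Here $S(\sigma)$ is quasi-projective, since $f\mapsto[f]$ lifts line bundles. By Lemma 2.1, over $H^\circ$ both liftings are the quotient by $\mathfrak S_n$ of the complement of the diagonals in $S(\sigma)^n$. By Lemma 2.2 they are therefore determined by the two subrings
$$R=\mathcal O_{H(\sigma),\xi},\qquad \widetilde R=\mathcal O_{\widetilde H,\xi}$$
of $\mathcal K$.

## 4. Liftings of the Hilbert-Chow Resolution

We begin with an obstruction that does not involve a splitting. For $p=2$ the discriminant $e^2-4m$ equals $e^2$, so $D\cap U$ is defined by $e=0$.

**Proposition 4.1.** *Let $p=2$ and let $\widetilde S$ be any surface over $W_2$. Then $D$ has no flat lifting in $\widetilde S^{[n]}$. The same holds for the inverse image of $D$ in any non-empty finite étale cover of $\widetilde S^{[n]}$.*

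*Proof.* First let $n=2$. Choose étale coordinates $x,y$ on an open subset of $\widetilde S$ whose reductions have exactly one common zero $P$. Besides $U$, consider the chart $U'$ on which
$$y^2-e'y+m'=0,\qquad x=a'+b'y.$$
On $U\cap U'$ the function $b$ is a unit, and over $W_2$ we have
$$e'=be+2a,\quad m'=a^2+abe+b^2m,\quad a'=-a/b,\quad b'=1/b.$$
Modulo $2$, the ideals $(e,m,a^2)$ and $(e',m',a'^2)$ agree on the overlap. They define a subscheme $C\subset D$, supported on the projective line of double points at $P$. The coordinate maps are étale and are bijective on this line, so
$$C=\operatorname{Spec}k[b,a]/(a^2)\ \cup\ \operatorname{Spec}k[b',a']/(a'^2).$$

Suppose that $D$ lifts. The lifting has equations $e+2g$ on $U$ and $e'+2g'$ on $U'$, where $g$ and $g'$ are uniquely determined functions on $D\cap U$ and $D\cap U'$. Comparing the two equations on the overlap gives
$$a=bg+g'.$$
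Restrict this identity to $C$ and expand it in $k[b^{\pm1},a]/(a^2)$. In $bg$ the monomial $ab^j$ can occur only for $j\ge1$. In $g'$ it can occur only for $j\le-1$. So the monomial $a$ does not occur on the right, a contradiction.

For $n>2$, pull back along the lifting of $u$ and fix $n-2$ points of $\widetilde S(W_2)$ whose reductions are distinct from each other and from $P$. The same calculation applies on this slice.

Finally, $C$ is a thickening of $\mathbb P^1$, so every finite étale cover of it is trivial. The calculation can therefore be made on a copy of $C$ in the cover. ∎

For $p=2$ the splitting $\sigma$ is a section $\theta\,\partial_x\wedge\partial_y$ of $\omega_S^{-1}$, that is, a Poisson structure. Explicitly,
$$\theta=r^2+t^2x+s^2y+xy,\qquad s=\sigma(x),\quad t=\sigma(y),\quad r=\sigma(xy).\tag{4}$$
Indeed, $\sigma(f)^2$ is the coefficient of $xy$ when $\theta f$ is expanded in the basis $1,x,y,xy$ over the squares. Define a symmetric rational vector field on $S^n$, and hence a rational vector field on $H$, by
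$$\eta=\sum_{i\ne j}\frac{\theta(P_i)}{x_i+x_j}\,\frac{\partial}{\partial y_i}.$$

**Theorem 4.2.** *Let $S$ be a surface with a splitting $\sigma$, and let $n\ge2$.*
1. *If $p$ is odd, then $R=\widetilde R$. Hence $H(\sigma)\cong S(\sigma)^{[n]}$ as liftings of $H$.*
2. *If $p=2$, then $R=(1+2\eta)\widetilde R$.*
3. *If $p=2$, there is no splitting $\tau$ of $H$ and no surface $\widetilde S$ over $W_2$ for which $H(\tau)\cong\widetilde S^{[n]}$ as $W_2$-schemes.*

*Proof.* Part 3 follows from Lemma 2.1(3) and Proposition 4.1.

We reduce parts 1 and 2 to the case $n=2$. The map $u$ commutes with the splittings. It lifts to étale maps for both liftings of $H$, and the two lifts agree over $H^\circ$. At the generic point of $u^{-1}D$, the terms of $\eta$ with $\{i,j\}\neq\{1,2\}$ add up to a regular vector field. So Lemmas 2.1(2) and 2.2(3) give the reduction.

Put $X_i=[x_i]$ and $Y_i=[y_i]$. Substituting these in (2) gives lifts $\tilde e,\tilde m,\tilde a,\tilde b\in\widetilde R$ of the coordinates. We have $\tilde m=[m]$ and $\tilde e=[e]+pg$ with $g$ symmetric and regular on $S_0\times S_0$. So $\tilde e,\tilde m\in R$.

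*The case of odd $p$.* Since $[-1]=-1$, the elements $[x_1-x_2]$ and $[y_1-y_2]$ are antisymmetric. Hence
$$X_1-X_2=[x_1-x_2]+ph,\qquad Y_1-Y_2=[y_1-y_2]+ph',$$
where $h,h'$ are antisymmetric regular functions on $S_0\times S_0$. Such functions are sums of numerators of the form (3). So $\alpha=h/(x_1-x_2)$ and $\beta=h'/(x_1-x_2)$ are regular on $U$, and
$$\tilde b=\frac{[b]+p\beta}{1+p\alpha}\in R.$$
The sum $Y_1+Y_2$ lies in $R$ for the same reason as $\tilde e$. Thus
$$\tilde a=\tfrac12\,(Y_1+Y_2-\tilde b\tilde e)\in R.$$
Lemma 2.2 now gives part 1.

*The case $p=2$.* We have $y_1+y_2=be$ and $x_1y_2+x_2y_1=ae$. Formula (1) for the product splitting gives
$$\begin{aligned}
X_1-X_2&=[e]+2(s_1s_2+x_2),\\
Y_1-Y_2&=[be]+2(t_1t_2+y_2),\\
X_1Y_2-X_2Y_1&=[ae]+2(r_1r_2+x_2y_1).
\end{aligned}$$
Dividing, and using $y_i=a+bx_i$, we obtain
$$\tilde a=[a]+2A/e,\qquad \tilde b=[b]+2B/e,$$
where
$$A=r_1r_2+as_1s_2+bm,\qquad B=t_1t_2+bs_1s_2+a.$$

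On the universal subscheme write $\theta=\theta'+\theta''x$, with $\theta',\theta''$ regular on $U$. The trace of any function $f$ on the subscheme is divisible by $e$. By Cayley-Hamilton, $f^2\equiv f_1f_2 \pmod e$. Also $xy\equiv ax+bm \pmod e$. So (4) gives
$$\theta'\equiv A,\qquad \theta''\equiv B\pmod e.$$

The field $\eta$ kills $e$ and $m$. From $\eta(y_i)=\theta(P_i)/e$ we get $\eta(a)=\theta'/e$ and $\eta(b)=\theta''/e$. Therefore
$$(1+2\eta)\tilde a=[a]+2\,\frac{A+\theta'}{e}\in R,\qquad (1+2\eta)\tilde b=[b]+2\,\frac{B+\theta''}{e}\in R.$$
Lemma 2.2(1) gives part 2. ∎

**Remark 4.3.** In characteristic zero, a Poisson structure on $S$ gives a deformation of $S^{[n]}$ (Hitchin [H]). For the plane, such deformations come from noncommutative surfaces (Nevins and Stafford [NS]). The field $\eta$ has the shape familiar from the Calogero-Moser spaces [Wi]. Section 6 makes this connection precise in one case.

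## 5. Projective Examples

A smooth connected projective variety with trivial canonical bundle has at most one splitting, so its canonical lifting involves no choice.

### 5.1. Hilbert schemes of K3 surfaces

Let $S$ be an ordinary K3 surface. By Theorem 4.2, the canonical lifting of $S^{[n]}$ is $S(\sigma)^{[n]}$ exactly when $p$ is odd.

For the passage to $W$ we use the following results of [BT] and [M, §4]. Let $Y$ be a Bloch-Kato $2$-ordinary variety of dimension $d$ with trivial canonical bundle, and suppose that $H^d_{\text{ét}}(Y,\mathbb Z_p)$ is torsion free. Then $Y$ has a canonical formal lifting over $W$. It reduces to $Y(\sigma)$ modulo $p^2$. If $Y$ is projective and $H^1(Y,\mathcal O_Y)=0$, then every line bundle lifts and the lifting is projective.

Consequently, whenever these hypotheses hold for $S^{[n]}$ in characteristic $2$, its canonical lifting over $W$ is not the Hilbert scheme of any lifting of $S$. We do not verify the hypotheses for $S^{[n]}$ here.

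### 5.2. Generalized Kummer varieties

Let $A$ be an ordinary abelian surface and assume $p\nmid n$. Let $K$ be the fibre over $0$ of the summation map $A^{[n]}\to A$. It is smooth and connected, and translation gives a finite étale map
$$\mu:A\times K\to A^{[n]}.$$
A lifting $\widetilde A$ of $A$ as an abelian scheme gives in the same way a lifting $K(\widetilde A)$ of $K$, and $\mu$ lifts.

The splitting of $A^{[n]}$ pulls back to $A\times K$ and induces splittings of both factors. By uniqueness it is their product.

**Proposition 5.1.** *If $p$ is odd, then $K(\sigma)\cong K(A(\sigma))$. If $p=2$, then $K(\sigma)$ is not isomorphic, as a lifting, to any $K(\widetilde A)$.*

*Proof.* Let $p$ be odd, and make $A(\sigma)$ an abelian scheme by lifting the origin. Étale covers lift uniquely, so Theorem 4.2(1) gives an isomorphism of liftings
$$A(\sigma)\times K(\sigma)\cong A(\sigma)\times K(A(\sigma)).$$
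Restrict it to $\{0\}\times K(\sigma)$ and project to the second factor. The resulting map reduces to the identity of $K$, so it is an isomorphism.

Let $p=2$. We have $\mu^{-1}D=A\times(D\cap K)$. If $K(\widetilde A)$ were canonical, then $D\cap K$ would lift by Lemma 2.1(3). Then $\mu^{-1}D$ would lift to $\widetilde A\times K(\widetilde A)$, contrary to Proposition 4.1. ∎

### 5.3. Kummer surfaces in characteristic two

Proposition 5.1 includes Kummer surfaces for odd $p$. Now let $p=2$, with $A$ still ordinary. The quotient $Z=A/\pm1$ has four rational double points of type $D_4$, and its minimal resolution $Y$ is a K3 surface [K].

The splitting of $A$ is invariant under $-1$, so it induces a splitting of $Z$. This extends to $Y$ because the resolution is crepant. Thus $Y$ is an ordinary K3 surface, and the results quoted in 5.1 apply to it. Let $\mathcal Y$ be its canonical lifting over $W$, and let $\mathcal A$ be the Serre-Tate canonical lifting of $A$.

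**Proposition 5.2.** *The map $Y\to Z$ lifts to a morphism $Y(\sigma)\to A(\sigma)/\pm1$. It does not lift to a morphism $\mathcal Y\to\mathcal A/\pm1$.*

*Proof.* Lemma 2.1 gives morphisms $Y(\sigma)\to Z(\sigma)\leftarrow A(\sigma)$. An invariant function on $A(\sigma)$ has the form $[f]+2g$ with $f$ and $g$ invariant. Hence $Z(\sigma)=A(\sigma)/\pm1$, which proves the first claim.

For the second claim we use exceptional curves that must lift, as in Cynk and van Straten [CvS]. Suppose that $\pi:\mathcal Y\to\mathcal A/\pm1$ lifts $Y\to Z$, and let $L$ be ample on the target. The numbers $L^2$ and $(\pi^*L)^2$ are constant on fibres and agree on the special fibre. So $\pi$ is birational on the geometric generic fibre. There it is the minimal resolution of sixteen nodes, and its exceptional curves are pairwise disjoint.

Let $E$ be an exceptional curve of $Y\to Z$. The bundle $\mathcal O_Y(E)$ lifts to $\mathcal Y$, and $H^1(Y,\mathcal O_Y(E))=0$, so $E$ lifts. Its lift has degree zero against $\pi^*L$ and is therefore contracted. Two adjacent curves of a $D_4$ configuration then give distinct exceptional curves on the generic fibre with intersection number $1$. This is a contradiction. ∎

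## 6. A Non-projective Example

Let $p=2$ and $S=\mathbb A^2$. Take the standard splitting, which sends $x^iy^j$ to $x^{i/2}y^{j/2}$ if both exponents are even and to $0$ otherwise. By (4), $\theta=xy$.

Consider quadruples $(\mathsf X,\mathsf Y,v,w)$ over $W$-algebras. Here $\mathsf X,\mathsf Y$ are $n\times n$ matrices, $v$ is a column vector that is cyclic for the pair, $w$ is a row vector, and
$$\mathsf X\mathsf Y+\mathsf Y\mathsf X=vw.\tag{5}$$
This is a variant of the matrix description of the Hilbert scheme in [N]. The group $GL_n$ acts freely. The quotient $N$ exists as a scheme, since choosing $n$ words in $\mathsf X,\mathsf Y$ that carry $v$ to a basis gives local slices. The locus $w=0$ in $N\otimes k$ is $H=(\mathbb A^2)^{[n]}$.

**Proposition 6.1.** *The scheme $N$ is smooth over $W$ along $H$, and $H$ is a connected component of $N\otimes k$. The corresponding component $N_2$ of $N\otimes W_2$ is $H(\sigma)$.*

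*Proof.* Consider the differential of (5) at a point of $H$. A matrix orthogonal to its image under the trace pairing commutes with $\mathsf X$ and $\mathsf Y$ and kills $v$. Since $v$ is cyclic, this matrix is zero. So $N$ is smooth of relative dimension $2n$ along $H$. As $H$ is closed and smooth of dimension $2n$, it is a connected component of the special fibre.

Over $H^\circ$, order the points and choose locally a basis in which $v=(1,\dots,1)^{T}$ and $\mathsf X,\mathsf Y$ are diagonal modulo $2$. Conjugation by $1+2M$ does not change their diagonal entries $X_i,Y_i$. These entries therefore identify $N_2$ with $\widetilde H$ over $H^\circ$. The diagonal part of (5) reads $w_i=2x_iy_i$.

Near $\xi$, the vector $v$ is cyclic for $\mathsf X$ alone. Coordinates on $N_2$ are then the coefficients of the characteristic polynomial of $\mathsf X$, together with those of the polynomial $g$ of degree less than $n$ satisfying $\mathsf Yv=g(\mathsf X)v$.

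Where the $x_i$ are distinct we can make $\mathsf X$ exactly diagonal. Then (5) gives $\mathsf Y_{ij}=2x_jy_j/(x_i+x_j)$ for $i\ne j$, so
$$g(X_i)=Y_i+2\sum_{j\ne i}\frac{\theta(P_j)}{x_i+x_j}.$$
By Lemma 2.2(1),
$$\mathcal O_{N_2,\xi}=(1+2\eta')\widetilde R,\qquad \eta'=\sum_{i\ne j}\frac{\theta(P_j)}{x_i+x_j}\,\frac{\partial}{\partial y_i}.$$

The field $\eta+\eta'$ is regular at $\xi$. Indeed, after pulling back by $u$, the colliding pair contributes $\theta''(\partial_{y_1}+\partial_{y_2})=\theta''\,\partial/\partial a$, and the other terms add up to a regular field as before. Hence $\mathcal O_{N_2,\xi}=R$ by Theorem 4.2(2), and Lemma 2.2(2) finishes the proof. ∎

So in this case the canonical lifting extends over all of $W$, with the commutator of the usual matrix description replaced by the anticommutator.
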